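\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title[The Clifford sphere of an isoparametric hypersurface]{The Clifford sphere of an isoparametric hypersurface by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecil, Chi and Jensen recognized the isoparametric hypersurfaces of Ferus, Karcher and M\"unzner by four sets of equations on the unit normal bundle of a focal submanifold. Chi later showed that the equations produce a sphere $\cC$ of ambient reflections, and used the expansion formula of Ozeki and Takeuchi to argue that $\cC$ is a Clifford sphere.

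We give a short proof in which that argument is replaced by counting the dimensions of two eigenspaces. It shows that $\cC$ is a Clifford sphere whenever $m_1\leq m_2$, and in fact for all multiplicities other than $(5,2)$, $(6,1)$ and $(9,6)$. For these three pairs we show that $\cC$ need not be round, but that the hypersurface is still of Ferus--Karcher--M\"unzner type.
\end{abstract}

\keywords{isoparametric hypersurface, Clifford system}
\subjclass{Primary 53C40}
\maketitle

\section{Introduction}

The classification by Cecil, Chi and Jensen~\cite{CCJ} of isoparametric hypersurfaces with four principal curvatures and multiplicities $m_2\geq 2m_1-1$ rests on a criterion for a hypersurface to be one of the examples of Ferus, Karcher and M\"unzner~\cite{FKM}. Put $m=m_1$, and let $M_+$ be the focal submanifold of codimension $m+1$ in the sphere. The criterion asks for frames on its unit normal bundle $U\cN$ in which
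\begin{align}
F^{\mu}_{\alpha\;a+m}&=F^{\mu}_{\alpha a},\label{e1}\\
F^{\alpha}_{a+m\;b}&=-F^{\alpha}_{b+m\;a},\label{e2}\\
F^{\mu}_{a+m\;b}&=-F^{\mu}_{b+m\;a},\label{e3}\\
\omega^{b}_{a}-\omega^{b+m}_{a+m}&=\sum_{p}L^{p}_{ba}(\theta^{p-m}+\theta^{p})\label{e4}
\end{align}
for some functions $L^p_{ba}$. The $\theta^i$ are a coframe and the $\omega^i_j=\sum_kF^i_{jk}\theta^k$ are the connection forms; the notation is set up in Section 2. The same equations are used in the last case of the classification~\cite{Chi4}.

The criterion was proved in~\cite{CCJ} by a very long computation. A shorter proof was given by Chi~\cite{Chi}; see also the survey~\cite{Story}. He showed that the equations yield a foliation of $U\cN$ by graphs $\{(x,Px):x\in M_+\}$, where $P$ runs through a set $\cC$ of symmetric orthogonal matrices diffeomorphic to $S^m$. His main theorem states that $\cC$ is a Clifford sphere if and only if \eqref{e1}--\eqref{e4} hold. The hard part is the roundness of $\cC$. For this he computes the third fundamental form of $M_+$ from the expansion of the Cartan--M\"unzner polynomial due to Ozeki and Takeuchi~\cite{OT}.

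Our aim is to obtain the roundness from linear algebra. A tangent vector $R$ to $\cC$ at $P_0$ is a symmetric matrix that anticommutes with $P_0$. If a point of $M_+$ is split as $u+v$ along the eigenspaces of $P_0$, then $|Ru|=|Rv|$. This makes the two extreme eigenspaces of $R^2$ so large that they must coincide when $m_1\leq m_2+2$. So $R^2$ is scalar, each evaluation $P\mapsto Px$ is an isometry from $\cC$ to a round sphere, and $\cC$ is a Clifford sphere. We also shorten the construction of $\cC$: the four sets of equations just say that one explicit matrix-valued function is constant along a distribution. The expansion formula, Lie sphere geometry and the rigidity theorem for submanifolds are not needed.

The theorem in~\cite{Chi} is stated with no inequality between $m_1$ and $m_2$, so we treat all multiplicities. When $m_1\geq m_2+3$, Adams' theorem on vector fields on spheres leaves only
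\begin{equation}\label{exc}
(m_1,m_2)=(5,2),\quad(6,1),\quad(9,6).
\end{equation}
Theorem~\ref{main} is Chi's theorem for all other pairs. For these three pairs the statement has to be corrected, because there are solutions of \eqref{e1}--\eqref{e4} for which $\cC$ is not round (Proposition~\ref{counter}). The characterization of the hypersurfaces of FKM-type nevertheless holds with no exception (Theorem~\ref{all}). No classification of isoparametric hypersurfaces or of their multiplicities is used.

The distribution, the reflections and the set $\cC$ in Section 3 are Chi's. The quadratic forms vanishing on a focal submanifold were studied by Solomon~\cite{So} and Immervoll~\cite{I1,I2}, and we claim no novelty for their properties in Lemma~\ref{quad}. The result closest to our count is the theorem of~\cite{I1}: if $m_1\leq m_2$ and $M_+$ is cut out by a linear space of symmetric matrices whose nonzero members are invertible, then that space is spanned by a Clifford system. We do not use that theorem. The dimension argument in~\cite[4.6]{FKM} is in a similar spirit.

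\section{Preliminaries}

\subsection{The focal submanifold and the quadrics containing it}
Write $(m,N)=(m_1,m_2)$, $l=m+N+1$ and $M=M_+\subset S^{2l-1}\subset\R^{2l}$. Let $\cN_x$ be the normal space of $M$ in the sphere at $x$, and $U_x\cN$ its unit sphere. We use the following basic facts, due to M\"unzner~\cite{Mu}.
\begin{itemize}
\item $M$ is compact and connected, of dimension $m+2N$, and the hypersurfaces of the family are tubes about it.
\item For each unit normal $n$, the shape operator $A_n$ has eigenvalues $0,1,-1$ with multiplicities $m,N,N$.
\item Each unit normal $n$, regarded as a point of the sphere, lies on $M$.
\end{itemize}
In particular $M$ spans $\R^{2l}$, since its span contains $x$, $T_xM$ and $\cN_x$.

By a {\em reflection} we mean a symmetric matrix $P$ with $P^2=I$. A {\em Clifford system} is a family of pairwise anticommuting reflections. A {\em Clifford sphere} is a set $\{\sum c_iP_i:\sum c_i^2=1\}$, where $P_0,\dots,P_m$ is a Clifford system on $\R^{2l}$. By~\cite[4.1, 4.2]{FKM}, such a system defines an isoparametric family with multiplicities $(m,N)$, which has
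\begin{equation}\label{fkm}
\{x\in S^{2l-1}:\ip{P_0x}{x}=\dots=\ip{P_mx}{x}=0\}
\end{equation}
as a focal submanifold, with orthonormal normal frame $P_0x,\dots,P_mx$. We say that $M$ is of {\em FKM-type} if it has the form~\eqref{fkm}.

Let $\cV$ be the vector space of symmetric matrices $P$ such that $\ip{Px}{x}=0$ for all $x\in M$.

\begin{lemma}\label{quad}
If $P,R\in\cV$ and $x\in M$, then $Rx\in\cN_x$ and $RPR\in\cV$. If $\cV$ contains a Clifford system $P_0,\dots,P_m$, then $M$ is of FKM-type.
\end{lemma}

\begin{proof}
Differentiating $\ip{Rx}{x}=0$ along $M$ gives $Rx\in\cN_x$. Hence $Rx$ is a multiple of a point of $M$, and $\ip{PRx}{Rx}=0$. For the last statement, $M$ is a compact submanifold of the connected manifold~\eqref{fkm} and has the same dimension.
\end{proof}

\subsection{Frames on the unit normal bundle}
Locally on $U\cN=\{(x,n)\}$, complete $x,n$ to an orthonormal frame of $\R^{2l}$ by vectors $X_a,X_p,X_\alpha,X_\mu$. Here the $X_a$, $1\leq a\leq m$, span $n^\perp\subset\cN_x$, while the $X_p$, $m+1\leq p\leq 2m$, the $X_\alpha$ and the $X_\mu$ span the eigenspaces of $A_n$ for $0$, $1$ and $-1$. The index $b$ has the same range as $a$, we write $a'=a+m$, and $i,j,k$ run through all four ranges. The coframe $\theta^i$ on $U\cN$ is defined by
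\begin{equation}\label{dxdn}
dx=\sum_is_i\theta^iX_i,\qquad dn=\sum_it_i\theta^iX_i,
\end{equation}
where $(s_i,t_i)=(0,1),(1,0),(1,-1),(1,1)$ in the ranges $a,p,\alpha,\mu$, respectively. Put
$$
\omega^i_j=\ip{dX_j}{X_i}=\sum_kF^i_{jk}\theta^k.
$$

We recall the Codazzi equations in a convenient form. The $X_i$-component of $d(dx)=0$ is $s_i\,d\theta^i+\sum_js_j\,\omega^i_j\wedge\theta^j=0$, and $d(dn)=0$ gives the same equation with $t$ in place of $s$. Eliminating $d\theta^i$ shows that
$$
T_{ijk}:=(s_it_j-t_is_j)F^i_{jk}
$$
is symmetric in $j,k$. It is also symmetric in $i,j$. So it is totally symmetric, and it vanishes when two indices lie in the same range. With $\tau_{ij}=\tau_{ji}=\sum_kT_{ijk}\theta^k$, we have
\begin{equation}\label{codazzi}
\begin{aligned}
\omega^p_a&=\tau_{pa},&\quad\omega^\alpha_a&=\tau_{\alpha a},&\quad\omega^\mu_a&=\tau_{\mu a},\\
\omega^\alpha_p&=\tau_{\alpha p},&\omega^\mu_p&=-\tau_{\mu p},&\omega^\alpha_\mu&=\tfrac12\tau_{\alpha\mu}.
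\end{aligned}
\end{equation}

\section{The reflections}

Equations \eqref{e1}--\eqref{e4} involve a pairing of $X_a$ with $X_{a'}$. As in~\cite[Section 3]{Chi}, we suppose given a smooth field of linear isometries
$$
O_{(x,n)}:\ker A_n\longrightarrow n^\perp\subset\cN_x,\qquad (x,n)\in U\cN,
$$
and we use only frames with $OX_{a'}=-X_a$. Let $\Delta$ be the distribution of codimension $m$ on $U\cN$ defined by $\theta^a+\theta^{a'}=0$ for all $a$. Let $Q=Q(x,n)$ be the reflection whose eigenspaces for $+1$ and $-1$ are
\begin{equation}\label{eigen}
\begin{aligned}
E_+&=\operatorname{span}\{x+n,\;X_a-X_{a'},\;X_\mu\},\\
E_-&=\operatorname{span}\{x-n,\;X_a+X_{a'},\;X_\alpha\}.
\end{aligned}
\end{equation}
Both eigenspaces have dimension $l$, and $Qx=n$. The distribution $\Delta$ and the map $Q$ depend on $O$ but not on the frame. We set
$$
\cC=\{Q(x,n):(x,n)\in U\cN\}.
$$

\begin{proposition}\label{const}
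The following are equivalent: {\rm (i)} equations \eqref{e1}--\eqref{e4} hold; {\rm (ii)} $dQ$ vanishes on $\Delta$; {\rm (iii)} $dQ$ has rank at most $m$ everywhere.
\end{proposition}

\begin{proof}
Let $Y$ and $Z$ run through the bases~\eqref{eigen} of $E_+$ and $E_-$. We have $(dQ)Y=(I-Q)dY$ and $(dQ)Z=-(I+Q)dZ$. So (ii) says that all the forms $\ip{dY}{Z}=-\ip{Y}{dZ}$ vanish on $\Delta$. On $\Delta$, by~\eqref{dxdn},
\begin{align*}
d(x+n)&=\textstyle\sum_a\theta^a(X_a-X_{a'})+2\sum_\mu\theta^\mu X_\mu\in E_+,\\
d(x-n)&=\textstyle-\sum_a\theta^a(X_a+X_{a'})+2\sum_\alpha\theta^\alpha X_\alpha\in E_-,
\end{align*}
so the forms involving $x\pm n$ always vanish there. Put
$$
D_{\alpha\mu a}=T_{\alpha\mu a'}-T_{\alpha\mu a},\qquad S_{iab}=T_{ia'b}+T_{ib'a}.
$$
By~\eqref{codazzi} and $\theta^{b'}=-\theta^b$, the remaining forms restrict to $\Delta$ as follows, with summation over repeated indices:
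\begin{align*}
\ip{dX_\mu}{X_\alpha}&=-\tfrac12D_{\alpha\mu b}\theta^b,\\
\ip{d(X_a-X_{a'})}{X_\alpha}&=-S_{\alpha ab}\theta^b-D_{\alpha\mu a}\theta^\mu,\\
\ip{dX_\mu}{X_a+X_{a'}}&=S_{\mu ab}\theta^b+D_{\alpha\mu a}\theta^\alpha,\\
\ip{d(X_a-X_{a'})}{X_b+X_{b'}}&=\omega^b_a-\omega^{b'}_{a'}+S_{\alpha ab}\theta^\alpha+S_{\mu ab}\theta^\mu.
\end{align*}
The forms $\theta^b,\theta^\alpha,\theta^\mu$ are independent on $\Delta$. Thus (ii) holds exactly when $D_{\alpha\mu a}=0$, $S_{\alpha ab}=0$, $S_{\mu ab}=0$, and $\omega^b_a=\omega^{b'}_{a'}$ on $\Delta$. These are \eqref{e1}, \eqref{e2}, \eqref{e3} and \eqref{e4}, in that order.

Finally, differentiating $Qx=n$ gives
$$
(dQ)x=dn-Q\,dx=\sum_a(\theta^a+\theta^{a'})X_a.
$$
Hence $\ker dQ\subset\Delta$ always, and (ii) is equivalent to (iii).
\end{proof}

\begin{corollary}\label{sphere}
If \eqref{e1}--\eqref{e4} hold, then $\cC$ is a submanifold of $\cV$, and for every $x\in M$ the map $P\mapsto Px$ is a diffeomorphism $\cC\to U_x\cN$.
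\end{corollary}

\begin{proof}
The fibers of $U\cN\to M$ are compact and $\Delta$ is complementary to them. So a path in $M$ lifts, from any point over its origin, to a path tangent to $\Delta$. Along the lift $Q$ is constant. Since $M$ is connected, $Q$ maps every fiber $U_x\cN$ onto $\cC$. As $Q(x,n)x=n$, this map is an embedding with inverse $P\mapsto Px$. In particular $\ip{Px}{x}=0$ for all $P\in\cC$.
\end{proof}

The leaves of $\Delta$ are then the graphs of the members of $\cC$, so $\cC$ is the set considered in~\cite{Chi}. Next we note that every reflection in $\cV$ has the form~\eqref{eigen}.

\begin{lemma}\label{form}
Let $P\in\cV$ be a reflection, $x\in M$ and $n=Px$. Then $P$ maps $\ker A_n$ isometrically onto $n^\perp\subset\cN_x$. If this isometry is taken as $O_{(x,n)}$, then $Q(x,n)=P$.
\end{lemma}

\begin{proof}
Since $y\mapsto Py$ is a unit normal field on $M$, the tangential part of $PX$ is $-A_nX$ for $X\in T_xM$. As $P$ preserves length, $PX_\alpha=-X_\alpha$ and $PX_\mu=X_\mu$. The vector $PX_p$ has no tangential part and is orthogonal to $Pn=x$ and $Px=n$, so it lies in $n^\perp$.
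\end{proof}

\begin{corollary}\label{converse}
Let $\psi:S^m\to\cV$ be a smooth family of reflections such that $(x,s)\mapsto(x,\psi(s)x)$ is a diffeomorphism $M\times S^m\to U\cN$. Then some field $O$ satisfies \eqref{e1}--\eqref{e4} and has $\cC=\psi(S^m)$. In particular, this applies to the Clifford sphere when $M$ is of FKM-type.
\end{corollary}

\begin{proof}
Lemma~\ref{form} gives a smooth field $O$ with $Q(x,\psi(s)x)=\psi(s)$. Then $dQ$ has rank at most $m$, and Proposition~\ref{const} applies.
\end{proof}

\section{A dimension count on $M_+$}

The next lemma is the heart of the proof. Only the case $k=0$ is needed for Theorem~\ref{main}.

\begin{lemma}\label{count}
Let $P_0,\dots,P_k\in\cV$ be a Clifford system, $k\geq0$, and let $R\in\cV$ anticommute with each of its members.
\begin{enumerate}
\item[(a)] If $R$ is singular, then $Rx=0$ for some $x\in M$.
\item[(b)] If $R^2$ is not a multiple of $I$, then $m\geq N+2k+2$. If in addition $R$ is invertible, then $m\geq N+2k+3$.
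\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_\pm$ be the eigenspaces of $P_0$. Write $x\in M$ as $u+v$ with $u\in E_+$ and $v\in E_-$. The matrices $R,P_1,\dots,P_k$ interchange $E_+$ and $E_-$. Since $P_0$ and $RP_0R$ belong to $\cV$,
\begin{equation}\label{key}
|u|^2=|v|^2=\tfrac12,\qquad |Ru|=|Rv|.
\end{equation}

By Lemma~\ref{form}, the spaces $E_\pm$ are given by~\eqref{eigen} at every $x\in M$, with $n=P_0x$. The projection onto $E_+$ therefore fixes $X_\mu$ and sends $X_{a'}$ to $\frac12(X_{a'}-X_a)$, so it has rank at least $m+N=l-1$ on $T_xM$. Thus $x\mapsto u$ is a submersion from $M$ to the sphere $|u|^2=\frac12$ in $E_+$. It is onto because $M$ is compact. For each $u$ in this sphere, then,
$$
M_u=\{v\in E_-:u+v\in M\}
$$
is a nonempty $N$-dimensional submanifold of the sphere $|v|^2=\frac12$. Its span has dimension at least $N+1$.

Let $\lambda$ be the largest or the smallest eigenvalue of $R^2$, and let $H_\pm$ be the $\lambda$-eigenspace of $R^2$ in $E_\pm$. The restrictions of $R^2$ to $E_+$ and $E_-$ are $B^tB$ and $BB^t$ for a square matrix $B$. They have the same eigenvalues, so we can choose $u\in H_+$ with $|u|^2=\frac12$. For $v\in M_u$, \eqref{key} gives $|Rv|^2=\lambda|v|^2$. Since $\lambda$ is an extreme eigenvalue, it follows that
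$$
M_u\subset H_-.
$$
Taking $\lambda=0$ proves (a).

The space $H_-$ also contains $Ru,P_1u,\dots,P_ku$, because $R,P_1,\dots,P_k$ commute with $R^2$. These vectors are mutually orthogonal, because the matrices anticommute. They are orthogonal to every $v\in M_u$, because $2\ip{Pu}{v}=\ip{P(u+v)}{u+v}=0$ for $P=R,P_1,\dots,P_k$. Hence
$$
\dim H_-\geq
\begin{cases}
N+k+2&\text{if }\lambda\neq0,\\
N+k+1&\text{if }\lambda=0.
\end{cases}
$$
If $R^2$ is not a multiple of $I$, the two choices of $\lambda$ give orthogonal subspaces of $E_-$, which has dimension $m+N+1$. Adding the two estimates proves (b).
\end{proof}

\section{The set $\cC$ is a round sphere}

\begin{lemma}\label{tangent}
Assume \eqref{e1}--\eqref{e4}, and let $P_0\in\cC$. Every nonzero $R\in T_{P_0}\cC$ lies in $\cV$, anticommutes with $P_0$ and is invertible. Moreover, either $m\leq N+2$ or $(m,N)$ is one of the pairs~\eqref{exc}.
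\end{lemma}

\begin{proof}
By Corollary~\ref{sphere}, $R\in\cV$ and $Rx\neq0$ for all $x\in M$. Differentiating $P^2=I$ gives $RP_0+P_0R=0$. So $R$ is invertible by Lemma~\ref{count}(a).

The last assertion needs proof only when $m\geq N+3$. Adams' theorem~\cite{Ad} states that $S^{l-1}$ carries at most $\rho(l)-1$ pointwise independent tangent vector fields, where $\rho(l)=8c+2^d$ if $l$ is an odd multiple of $2^{4c+d}$, $0\leq d\leq3$. If $R_1,\dots,R_m$ is a basis of $T_{P_0}\cC$, the vectors $u,R_1^{-1}R_2u,\dots,R_1^{-1}R_mu$ of $E_+$ are independent for every unit vector $u\in E_+$. Hence $m\leq\rho(l)$, and
$$
6\leq m+2\leq l\leq2m-2\leq2\rho(l)-2.
$$
Now $\rho(l)\leq l/3$ if $l$ is not a power of $2$, and $\rho(2^j)\leq2j+2\leq2^{j-1}$ for $j\geq5$. So either $l=8$ and $m\in\{5,6\}$, or $l=16$ and $m=\rho(16)=9$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $(m_1,m_2)$ is not one of the pairs~\eqref{exc}, as is the case when $m_1\leq m_2$. Then $\cC$ is a Clifford sphere if and only if \eqref{e1}--\eqref{e4} hold. When they hold, $M_+$ is the focal submanifold~\eqref{fkm} defined by this Clifford sphere.
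\end{theorem}

\begin{proof}
If $\cC$ is a Clifford sphere, then $dQ$ has rank at most $m$, and the equations hold by Proposition~\ref{const}.

Conversely, assume the equations. By Lemma~\ref{tangent} and Lemma~\ref{count}(b) with $k=0$, the square of every tangent vector $R$ of $\cC$ is a multiple of $I$. So $|Rx|$ does not depend on $x\in M$. Fix $e\in M$. For each $x\in M$, the diffeomorphism
$$
U_e\cN\longrightarrow U_x\cN,\qquad Pe\longmapsto Px\quad(P\in\cC),
$$
is then a Riemannian isometry between unit spheres, and hence the restriction of a linear map. In other words, $Q(e,n)x$ is linear in $n$. Since $M$ spans $\R^{2l}$, the map $n\mapsto Q(e,n)$ extends to a linear map $\Lambda:\cN_e\to\cV$, and $\Lambda(n)^2=|n|^2I$. By polarization, $\Lambda$ takes an orthonormal basis of $\cN_e$ to a Clifford system. Its Clifford sphere is $\Lambda(U_e\cN)=\cC$. The last statement follows as in Lemma~\ref{quad}.
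\end{proof}

\begin{remark}
When $m\leq N+1$, $M$ is of FKM-type as soon as $O$ is defined, and the equations hold, near a single point $(e,n_0)$. Indeed, lift short paths as in Corollary~\ref{sphere}. For $n$ near $n_0$, this shows that the quadratic form of $Q(e,n)$ vanishes on $M$ near $e$. It then vanishes on all of $M$, which is minimal and hence real analytic. So the image of the differential of $n\mapsto Q(e,n)$ at $n_0$ is an $m$-dimensional subspace of $\cV$ that anticommutes with $P_0=Q(e,n_0)$. Its members have scalar squares by Lemma~\ref{count}(b), so it has a basis completing $P_0$ to a Clifford system.
\end{remark}

\section{The three exceptional pairs}

For the pairs~\eqref{exc} we look for the Clifford system in $\cV$ rather than in $\cC$. By Lemma~\ref{quad}, $\cV$ contains the odd powers of each of its members $R$. By interpolation on the spectrum, it contains $g(R)$ for every odd function $g$. In particular, if $R\in\cV$ is invertible, then $\sgn R=R(R^2)^{-1/2}$ is a reflection in $\cV$ that depends smoothly on $R$.

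\begin{theorem}\label{all}
For any multiplicities, $M_+$ is of FKM-type if and only if \eqref{e1}--\eqref{e4} hold for some field $O$.
\end{theorem}

\begin{proof}
By Corollary~\ref{converse} and Theorem~\ref{main}, it remains to show that the equations suffice for the pairs~\eqref{exc}. These pairs satisfy $m\leq N+5$, so we aim to apply Lemma~\ref{count} with $k=2$.

Fix $P_0\in\cC$, and let $\cW$ be the space of members of $\cV$ that anticommute with $P_0$. Like $\cV$, it is closed under $(P,R)\mapsto RPR$ and under odd functions. Take $0\neq B\in T_{P_0}\cC$, and put $G=g(B)$, where $g(t)=\sgn(t)|t|^{-1/2}$. By Lemma~\ref{tangent}, $U=G(T_{P_0}\cC)G$ is an $m$-dimensional subspace of $\cW$ whose nonzero members are invertible. It contains the reflection $P_1=GBG=\sgn B$.

Let $S^{m-2}$ be the unit sphere in a complement of $\R P_1$ in $U$. For $R\in S^{m-2}$, the matrix $P_1R$ has no real eigenvalue, because $R-tP_1$ is invertible for all real $t$. Let $f$ be the function equal to $\sqrt{-1}$ on the upper half plane and to $-\sqrt{-1}$ on the lower one. Define $J=f(P_1R)$ by the holomorphic functional calculus. Then $J$ is a real polynomial in $P_1R$, it is a smooth odd function of $R$, and $J^2=-I$. The matrix $K=P_1J$ is a linear combination of
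$$
P_1,\quad R,\quad RP_1R,\quad RP_1RP_1R,\quad\dots,
$$
so it lies in $\cW$. Also $P_1KP_1=JP_1=-K^{-1}$, whence $P_1(\sgn K)P_1=-\sgn K$. Thus $\phi(R)=\sgn K$ is a smooth odd map from $S^{m-2}$ to the reflections in $\cV$ that anticommute with $P_0$ and $P_1$.

Fix $e\in M$. Then $R\mapsto\phi(R)e$ is an odd map from $S^{m-2}$ to the $(m-2)$-sphere of unit normals at $e$ orthogonal to $P_0e$ and $P_1e$. It is onto by the Borsuk--Ulam theorem. By Sard's theorem it has a regular point $R_0$, and there $d\phi$ is injective. Put $P_2=\phi(R_0)$. The image of $d\phi$ at $R_0$ is an $(m-2)$-dimensional subspace of $\cV$ that anticommutes with $P_0$, $P_1$ and $P_2$. Since $m<N+6$, its members have scalar squares by Lemma~\ref{count}(b). By polarization it has a basis $P_3,\dots,P_m$ that completes $P_0,P_1,P_2$ to a Clifford system. Lemma~\ref{quad} finishes the proof.
\end{proof}

Lastly, we show that none of the three pairs can be admitted in Theorem~\ref{main}.

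\begin{proposition}\label{counter}
For each pair in~\eqref{exc} there are a focal submanifold of FKM-type and a field $O$ such that \eqref{e1}--\eqref{e4} hold but $\cC$ is not a Clifford sphere.
\end{proposition}

\begin{proof}
On $\R^l\oplus\R^l$ put $P_0(u,v)=(u,-v)$, and put $\widehat B(u,v)=(B^tv,Bu)$ for an $l\times l$ matrix $B$. We choose anticommuting orthogonal matrices $B_1,\dots,B_m$, all symmetric or all skew. Then $P_0,\widehat B_1,\dots,\widehat B_m$ is a Clifford system, and~\eqref{fkm} becomes
$$
M=\{(u,v):|u|^2=|v|^2=\tfrac12,\ \ip{B_iu}{v}=0\text{ for }1\leq i\leq m\}.
$$
In each case we find a further orthogonal matrix $B$ with $\ip{Bu}{v}=0$ on $M$.

For $(6,1)$, let $B_1,\dots,B_7$ be the left multiplications by the imaginary octonion units on $\R^8$, of which the first six define $M$. On $M$ the vector $v$ is a combination of $u$ and $B_7u$. So $B=B_1B_7$ will do, since $B$ and $B_1$ are skew.

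For $(5,2)$ and $(9,6)$, let $B_1,\dots,B_m$ be the symmetric matrices that give the Hopf map $\R^8\to\R^5$ or $\R^{16}\to\R^9$. They form a Clifford system with $\sum_i\ip{B_iu}{u}^2=|u|^4$; see~\cite[3.5, 4.2(i)]{FKM}. Differentiation gives
$$
\sum_i\ip{B_iu}{u}\ip{B_iu}{v}=|u|^2\ip{u}{v},
$$
so $B=I$ will do.

In all cases $B$ commutes with $B_2$ and $B_3$, which no nonzero combination of $B_1,\dots,B_m$ does. So $\widehat B$ is a reflection in $\cV$ that anticommutes with $P_0$ and lies outside the span of the Clifford sphere $\Sigma$ of our system. Choose a smooth function $h$ on $\Sigma$ with $h(P_0)=1$ that vanishes on a nonempty open set, and put
$$
\psi(P)=\sgn\bigl(P+\varepsilon h(P)\widehat B\bigr)\in\cV,\qquad P\in\Sigma.
$$
The map $(x,P)\mapsto(x,\psi(P)x)$ from $M\times\Sigma$ to $U\cN$ is a diffeomorphism for $\varepsilon=0$, and by compactness it remains one for small $\varepsilon>0$. Corollary~\ref{converse} gives a solution of \eqref{e1}--\eqref{e4} with $\cC=\psi(\Sigma)$. This set contains an open piece of $\Sigma$ and also the point $\psi(P_0)=(P_0+\varepsilon\widehat B)/\sqrt{1+\varepsilon^2}$. Its span therefore has dimension at least $m+2$, so it is not a Clifford sphere.
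\end{proof}

\begin{remark}
The step in~\cite{Chi} that these examples call into question is in its last lemma. In the notation used there, the vector $\sum_ip_i(y)M_iw$ is shown to be orthogonal to the tangent vector $y$ on which it depends, and is then taken to be orthogonal to the whole tangent space.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, {\em Vector fields on spheres}, Ann. of Math. {\bf 75} (1962), 603--632.

\bibitem{CCJ} T. E. Cecil, Q.-S. Chi and G. R. Jensen, {\em Isoparametric hypersurfaces with four principal curvatures}, Ann. of Math. {\bf 166} (2007), 1--76.

\bibitem{Chi} Q.-S. Chi, {\em Isoparametric hypersurfaces with four principal curvatures revisited}, Nagoya Math. J. {\bf 193} (2009), 129--154. References are to the version arXiv:0803.1284.

\bibitem{Chi4} Q.-S. Chi, {\em Isoparametric hypersurfaces with four principal curvatures, IV}, J. Differential Geom. {\bf 115} (2020), 225--301.

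\bibitem{Story} Q.-S. Chi, {\em The isoparametric story, a heritage of \'Elie Cartan}, arXiv:2007.02137.

\bibitem{FKM} D. Ferus, H. Karcher and H.-F. M\"unzner, {\em Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. {\bf 177} (1981), 479--502. English translation, arXiv:1112.2780.

\bibitem{I1} S. Immervoll, {\em A characterization of isoparametric hypersurfaces of Clifford type}, Beitr\"age Algebra Geom. {\bf 45} (2004), 697--702.

\bibitem{I2} S. Immervoll, {\em On the classification of isoparametric hypersurfaces with four distinct principal curvatures in spheres}, Ann. of Math. {\bf 168} (2008), 1011--1024.

\bibitem{Mu} H.-F. M\"unzner, {\em Isoparametrische Hyperfl\"achen in Sph\"aren, I, II}, Math. Ann. {\bf 251} (1980), 57--71, and {\bf 256} (1981), 215--232.

\bibitem{OT} H. Ozeki and M. Takeuchi, {\em On some types of isoparametric hypersurfaces in spheres I}, T\^ohoku Math. J. {\bf 27} (1975), 515--559.

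\bibitem{So} B. Solomon, {\em Quartic isoparametric hypersurfaces and quadratic forms}, Math. Ann. {\bf 293} (1992), 387--398.

\end{thebibliography}

\end{document}
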